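\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mk}{\mathfrak k}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mq}{\mathfrak q}
\newcommand{\mr}{\mathfrak r}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mt}{\mathfrak t}
\newcommand{\md}{\mathfrak d}
\newcommand{\me}{\mathfrak e}
\newcommand{\mf}{\mathfrak f}
\newcommand{\mw}{\mathfrak w}
\newcommand{\mmu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

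\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant almost complex and complex structures on the flag manifolds of all real semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the flag manifolds of an arbitrary real semisimple Lie algebra that carry an almost complex structure invariant under a maximal compact subgroup. This was known for split simple algebras and for complex algebras. We also find all the invariant complex structures. They occur only when every simple factor is complex or of Hermitian type. Finally, we show that an invariant generalized complex structure exists exactly when an invariant complex structure does, which settles two conjectures of Valencia and Varea.
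\end{abstract}

\section{Introduction}

Let $\mg$ be a real semisimple Lie algebra and $G$ its group of inner automorphisms. The flag manifolds of $\mg$ are the quotients $\F_\Theta=G/P_\Theta$ by parabolic subgroups, indexed by the subsets $\Theta$ of the set $\Sigma$ of simple restricted roots. A maximal compact subgroup $K$ of $G$ is transitive on each of them, so $\F_\Theta=K/K_\Theta$. The flag is called maximal if $\Theta=\emptyset$ and intermediate otherwise.

In this paper we decide, for every $\mg$ and every $\Theta$, whether $\F_\Theta$ has a $K$-invariant almost complex structure, and we describe the integrable ones.

When $\mg$ is complex, invariant complex structures always exist and have a long history; see Borel \cite{Bo}, Wolf and Gray \cite{WG}, and San Martin and Negreiros \cite{SN}. The work closest to ours is that of Freitas, del Barco and San Martin \cite{FBS}. They treated the split simple algebras, starting from the description of the isotropy representations by Patr\~ao and San Martin \cite{PS}. Valencia and Varea \cite{VV} then studied generalized almost complex structures on the same manifolds, and Freitas, Grajales and Oliveira \cite{FGO} described the almost Hermitian geometry of the maximal flag of $\msl(4,\R)$. The papers \cite{PS,FBS,VV,FGO} all deal with split algebras, and we know of no classification for the other real forms.

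A flag manifold of $\mg$ is a product of flag manifolds of the simple ideals of $\mg$. We discard the ideals that contribute a point and call the remaining flags the \emph{factors} of $\F_\Theta$. So a simple $\mg$ is always assumed to be non-compact, with $\Theta\neq\Sigma$. For the root systems $B_l$, $C_l$, $BC_l$, $D_l$ we put $\alpha_i=\lambda_i-\lambda_{i+1}$ for $i<l$, and $\alpha_l=\lambda_l$, $2\lambda_l$, $\lambda_l$, $\lambda_{l-1}+\lambda_l$, respectively. The simple algebras of \emph{Hermitian type} are those for which $K$ has a centre of positive dimension, that is, the simple ones among
\[
\su(p,q),\quad \msp(l,\R),\quad \so^*(2m),\quad \so(2,m),\quad \me_{6(-14)},\quad \me_{7(-25)}.
\]
Their restricted root systems are of type $C_l$ or $BC_l$, $l\geq 1$, and will always be written in this way. For them we set
\[
\Theta_k=\{\alpha_{k+1},\ldots,\alpha_l\},\qquad 1\leq k\leq l,
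\]
so that $\Theta_l=\emptyset$.

\begin{theorem}\label{teo1}
A flag manifold $\F_\Theta$ of a real semisimple Lie algebra has a $K$-invariant almost complex structure if and only if its dimension is even and each of its factors is one of the following:
\begin{itemize}
\item[(a)] any flag of a complex simple Lie algebra;
\item[(b)] a flag $\F_{\Theta_k}$, $1\leq k\leq l$, of an algebra of Hermitian type;
\item[(c)] the maximal flag of $\so(l,l)$ or $\so(l,l+2)$ with $l\geq 3$, of $\mg_{2(2)}$, or of $\me_{6(2)}$;
\item[(d)] the flag of $\so(3,4)$ with $\Theta=\{\alpha_1,\alpha_2\}$, a flag of $\so(4,4)$ with $\Theta$ formed by two of $\alpha_1,\alpha_3,\alpha_4$, or the flag of $\so(4,6)$ with $\Theta=\{\alpha_1,\alpha_3\}$.
\end{itemize}
\end{theorem}

The flags in (a), (c) and (d) are even dimensional, and $\dim\F_{\Theta_k}$ has the parity of $k$. Let $n$ be the sum of the integers $k$ over the factors of kind (b). The condition on the dimension then says that $n$ is even. For split simple algebras the theorem gives back \cite[Theorem 1.1]{FBS}, which is not used in the proof.

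\begin{theorem}\label{teo2}
The flag manifold $\F_\Theta$ has a $K$-invariant complex structure if and only if all its factors are of kind (a) or (b) and $n$ is even.

In this case $\F_\Theta$ is a principal bundle over a complex flag manifold $K/L_\Theta$, with an $n$-dimensional torus as fibre. The $K$-invariant complex structures on $\F_\Theta$ correspond bijectively to the pairs formed by one of the finitely many $K$-invariant complex structures on $K/L_\Theta$ and a linear complex structure on $\R^n$.
\end{theorem}

For split simple algebras this leaves the flags $\F_{\Theta_k}$ of $\msp(l,\R)$ with $k$ even. Those with $k<l$ were found in \cite{FBS}. The maximal flags, $k=l$, are stated there to have no invariant complex structure, and on this point Theorem \ref{teo2} corrects \cite{FBS}; see Remark \ref{correction}.

\begin{theorem}\label{teo3}
The flag manifold $\F_\Theta$ has a $K$-invariant generalized almost complex structure if and only if it has a $K$-invariant almost complex structure. It has a $K$-invariant generalized complex structure if and only if it has a $K$-invariant complex structure. The last statement remains true if the Courant bracket is allowed to be twisted by a closed $3$-form.
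\end{theorem}

The first assertion is due to \cite{VV} for split simple algebras. The second one settles the two conjectures of that paper. Conjecture I says that the maximal split flags of types $C_4$ and $D_4$ have no invariant generalized complex structure. It is true for $D_4$ and false for $C_4$. Conjecture II says that, for split simple algebras, such structures exist only on the flags of type $C_l$ found in \cite{FBS}. It is true for intermediate flags, and it holds in general once the maximal flags of type $C_l$, $l$ even, are added.

The proof of Theorem \ref{teo1} begins, as in \cite{PS,FBS}, by comparing the root spaces as modules over the centralizer $M$ in $K$ of a maximal split abelian subalgebra. Here $M$ need not be finite and the root spaces need not be lines. For most algebras a single root space excludes all flags at once. Many of the remaining flags are excluded by adjoining to $M$ one element that represents a reflection, so the full isotropy representation is needed only for a few flags of orthogonal algebras. For integrability we use the structure theory of compact homogeneous complex manifolds, due to Samelson \cite{Sa}, Wang \cite{Wa} and Tits \cite{Ti} (see \cite{La} for a recent account), in place of the Nijenhuis tensor.

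Section \ref{sec.prel} contains the notation and the general criteria. Section \ref{sec.herm} deals with complex algebras and algebras of Hermitian type. The maximal and the intermediate flags of the other simple algebras are studied in Sections \ref{sec.max} and \ref{sec.inter}, and this completes the proof of Theorem \ref{teo1}. Theorems \ref{teo2} and \ref{teo3} are proved in Sections \ref{sec.int} and \ref{sec.gen}.

\section{Notation and preliminary results}\label{sec.prel}

The structure theory recalled here can be found in \cite{He,Kn}. Let $\theta$ be the Cartan involution whose fixed algebra is the Lie algebra $\mk$ of the connected group $K$. We use the inner product $\la X,Y\ra=-\kappa(X,\theta Y)$, where $\kappa$ is the Killing form. Let $\ma$ be a maximal abelian subspace of the $(-1)$-eigenspace of $\theta$, and let $\Pi\supset\Pi^+\supset\Sigma$ be the restricted, positive and simple roots. The root space of $\alpha$ is $\mg_\alpha$, its dimension is the multiplicity $m_\alpha$, and $\mk_\alpha=\{X+\theta X:X\in\mg_\alpha\}$. Two roots are strongly orthogonal if neither their sum nor their difference lies in $\Pi\cup\{0\}$. For simple $\mg$ the highest root is denoted by $\mu$. The centralizer of $\ma$ in $K$ is $M$, with Lie algebra $\mm$.

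Let $\la\Theta\ra$ be the set of roots in the span of $\Theta$, and put $\la\Theta\ra^+=\la\Theta\ra\cap\Pi^+$ and $\Pi_\Theta=\Pi^+\setminus\la\Theta\ra$. The group $K_\Theta$ is the centralizer in $K$ of any $H$ in the closed positive chamber with $\Theta=\{\alpha\in\Sigma:\alpha(H)=0\}$. It satisfies $K_\Theta=M(K_\Theta)_0$, where the index $0$ denotes the identity component. Its Lie algebra and the orthogonal complement in $\mk$ are
\[
\mk_\Theta=\mm\oplus\sum_{\alpha\in\la\Theta\ra^+}\mk_\alpha,\qquad
\mk_\Theta^\perp=\sum_{\alpha\in\Pi_\Theta}\mk_\alpha .
\]
The map $X\mapsto X+\theta X$ is an isomorphism of $K_\Theta$-modules from $\mn_\Theta=\sum_{\alpha\in\Pi_\Theta}\mg_\alpha$ onto $\mk_\Theta^\perp$. A $K$-invariant almost complex structure on $\F_\Theta$ is the same as a $K_\Theta$-invariant linear complex structure on either module.

To handle products it is convenient to disregard fixed vectors. We call a real orthogonal module $V$ of a compact Lie group $U$ \emph{admissible} if the orthogonal complement of the fixed space $V^U$ has a $U$-invariant complex structure. An irreducible module is of \emph{real type} if its only equivariant endomorphisms are the real scalars.

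\begin{lemma}\label{lem.adm}
\begin{enumerate}
\item $V$ is admissible if and only if every non-trivial irreducible module of real type has even multiplicity in $V$.
\item $V$ has an invariant complex structure if and only if it is admissible and even dimensional.
\item An admissible $U$-module is admissible for every closed subgroup of $U$.
\item If $V_i$ is a $U_i$-module, $i=1,2$, then $V_1\oplus V_2$ is admissible for $U_1\times U_2$ if and only if each $V_i$ is admissible for $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivariant endomorphisms preserve the isotypic components. On a component of multiplicity $r$ they form the algebra of $r\times r$ matrices over $\R$, $\CC$ or $\mathbb H$. This algebra contains a square root of $-1$ except when the field is $\R$ and $r$ is odd. This gives 1 and 2. An admissible module is the sum of a trivial module and a module with an invariant complex structure. It remains so under restriction, and 3 follows from 1 and 2. Finally 4 follows from 1, because a non-trivial constituent of $V_1$ is not equivalent to any constituent of $V_2$.
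\end{proof}

We say that $\F_\Theta$ is admissible if the $K_\Theta$-module $\mn_\Theta$ is. By items 2 and 4, Theorem \ref{teo1} follows once we show that \emph{the admissible flags of simple algebras are exactly those in} (a)--(d).

The next lemma collects two standard facts about root spaces.

\begin{lemma}\label{lem.root}
Every $\mg_\alpha$ is an irreducible $M$-module. If $2\alpha\notin\Pi$, then every skew-symmetric endomorphism of $\mg_\alpha$ is induced by an element of $\mm\cap[\mg_\alpha,\mg_{-\alpha}]$. In particular $\mg_\alpha$ is of real type if $2\alpha\notin\Pi$ and $m_\alpha\neq2$.
\end{lemma}

\begin{proof}
Let $0\neq X\in\mg_\alpha$. The copy of $\msl(2,\R)$ generated by $X$ and $\theta X$ acts on $\sum_{j\in\mathbb Z}\mg_{j\alpha}$, and $\mg_{j\alpha}$ has weight $2j$. Hence $\ad X$ maps $\mg_0=\ma\oplus\mm$ onto $\mg_\alpha$. So $\mg_\alpha=\R X+[\mm,X]$, which proves irreducibility.

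Suppose $2\alpha\notin\Pi$ and put $R(X,Y,Z)=[[X,\theta Y],Z]$ for $X,Y,Z\in\mg_\alpha$. Since $[X,Z]=0$, this is symmetric in $X$ and $Z$. If $H_\alpha\in\ma$ is dual to $\alpha$, then $[X,\theta Y]+[Y,\theta X]=-2\la X,Y\ra H_\alpha$, so
\[
R(X,Y,Z)+R(Y,X,Z)=-2|\alpha|^2\la X,Y\ra Z .
\]
The expression $-|\alpha|^2(\la X,Y\ra Z+\la Y,Z\ra X-\la X,Z\ra Y)$ has the same two properties. It equals $R$, because a trilinear map that is symmetric in $X,Z$ and skew in $X,Y$ is zero. For $X\perp Y$ the element $[X,\theta Y]$ therefore lies in $\mm$ and acts by $Z\mapsto|\alpha|^2(\la X,Z\ra Y-\la Y,Z\ra X)$. These maps span $\so(\mg_\alpha)$.
\end{proof}

For each root $\alpha$ choose $X_\alpha\in\mg_\alpha$ such that $X_\alpha$ and $-\theta X_\alpha$ are the nilpotent elements of a standard $\msl(2,\R)$-triple, and put
\[
Z_\alpha=X_\alpha+\theta X_\alpha,\qquad w_\alpha=\exp\left(\tfrac{\pi}{2}\ad Z_\alpha\right),\qquad \gamma_\alpha=w_\alpha^2 .
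\]
The element $w_\alpha\in K$ normalizes $\ma$ and $M$ and induces the reflection $s_\alpha$. The element $\gamma_\alpha$ lies in $M$ and acts on $\mg_\beta$ and on $\mk_\beta$ as the scalar $(-1)^{\la\beta,\alpha^\vee\ra}$, where $\alpha^\vee=2\alpha/|\alpha|^2$. Moreover, $M$ is generated by $M_0$ and the $\gamma_\alpha$ \cite[Theorems 7.53 and 7.55]{Kn}.

As in \cite{PS}, two roots are \emph{$M$-equivalent} if their root spaces are equivalent $M$-modules. We say that $\beta$ and $\beta'$ are \emph{congruent}, and write $\beta\equiv\beta'$, if $\la\beta-\beta',\alpha^\vee\ra$ is even for all $\alpha\in\Pi$. The group $M_0$ acts trivially on an invariant line and by rotations on an invariant plane. So the previous paragraph has the following consequences, which we use without further mention.
\begin{itemize}
\item $M$-equivalent roots are congruent and have the same multiplicity. Congruent roots of multiplicity one are $M$-equivalent.
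\item $\mg_\beta$ is a trivial $M$-module if and only if $m_\beta=1$ and $\beta\equiv0$.
\item If $m_\beta=2$, then $M$ acts on $\mg_\beta$ by rotations, so $\mg_\beta$ is not of real type.
\end{itemize}

Lemmas \ref{lem.adm} and \ref{lem.root} give at once the following extension of the criterion used in \cite{FBS}.

\begin{proposition}\label{prop.parity}
If $\F_\Theta$ is admissible, then every $M$-equivalence class whose root spaces are non-trivial and of real type has an even number of elements in $\Pi_\Theta$. For $\Theta=\emptyset$ this condition is also sufficient. \qed
\end{proposition}

Our second obstruction uses one element of $K_\Theta$ outside $M$.

\begin{lemma}\label{lem.refl}
Let $\alpha\in\Theta$ and $\beta\in\Pi_\Theta$ satisfy $m_\beta=1$ and $\la\beta,\alpha^\vee\ra=\pm2$. Suppose that every root of multiplicity one congruent to $\beta$, other than $\pm\beta$ and $\pm s_\alpha\beta$, is strongly orthogonal to $\alpha$. Then $\F_\Theta$ is not admissible.
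\end{lemma}

\begin{proof}
The set $U=M\cup w_\alpha M$ is a closed subgroup of $K_\Theta$. The root $\beta'=s_\alpha\beta=\beta\mp2\alpha$ lies in $\Pi_\Theta$, has multiplicity one and is congruent to $\beta$. So the $M$-isotypic component of $\mg_\beta$ in $\mn_\Theta$ is the sum of $\mg_\beta$, $\mg_{\beta'}$ and some lines $\mg_\delta$ with $\delta$ strongly orthogonal to $\alpha$. The element $w_\alpha$ is the identity on each such $\mg_\delta$. It interchanges $\mg_\beta$ and $\mg_{\beta'}$, and its square $\gamma_\alpha$ is the identity on them. Thus its $(-1)$-eigenspace in this component is a line. This line is a non-trivial $U$-module of multiplicity one in $\mn_\Theta$, and Lemma \ref{lem.adm} applies.
\end{proof}

Next we give a sufficient condition, which comes from \cite{Wa}. A \emph{Wang subgroup} of $\F_\Theta$ is the centralizer $L$ in $K$ of a torus of $K$, possibly trivial, such that
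\[
K_\Theta\subset L\qquad\mbox{and}\qquad[\ml,\ml]\subset\mk_\Theta ,
\]
where $\ml$ is the Lie algebra of $L$. Recall that the centralizer of a torus is connected, and that $\ml$ is the centralizer in $\mk$ of the centre of $\ml$.

\begin{lemma}\label{lem.wang}
Let $L$ be a Wang subgroup of $\F_\Theta$ and let $\mz=\ml\cap\mk_\Theta^\perp$. Then $L$ fixes $\mz$ pointwise, $\F_\Theta$ is admissible, and $\dim\F_\Theta-\dim\mz$ is even.
\end{lemma}

\begin{proof}
The space $\mz$ is orthogonal to $[\ml,\ml]$, so it is central in $\ml$ and fixed by $L$. Choose $Z$ in the centre of $\ml$ whose centralizer in $\mk$ is $\ml$. Then $A=\ad Z$ is skew-symmetric and invertible on $\ml^\perp\subset\mk$, and $A(-A^2)^{-1/2}$ is an $L$-invariant complex structure on $\ml^\perp$. Since $\mk_\Theta^\perp=\mz\oplus\ml^\perp$, the lemma follows.
\end{proof}

Finally, we take from the classification \cite[Chapter X, Table VI]{He} that $m_{2\lambda_i}=1$ for the algebras of Hermitian type, and that every non-compact simple algebra which is neither complex nor of Hermitian type appears in Table \ref{table}. Note that $\msl(4,\R)\simeq\so(3,3)$.

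\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
$\mg$ & $\Pi$ & Multiplicities\\
\hline\hline
$\so(1,m)$, $m\geq4$ & $A_1$ & $m_\mu=m-1$\\
$\msl(l+1,\mathbb H)$ & $A_l$ & $m_\mu=4$\\
$\msp(l,q)$, $l\leq q$ & $C_l$ or $BC_l$ & $m_\mu=3$\\
$\me_{6(-26)}$ & $A_2$ & $m_\mu=8$\\
$\mf_{4(-20)}$ & $BC_1$ & $m_\mu=7$\\
\hline
$\msl(l+1,\R)$, $l=2$ or $l\geq4$ & $A_l$ & all $1$\\
$\me_{6(6)}$, $\me_{7(7)}$, $\me_{8(8)}$ & $E_6$, $E_7$, $E_8$ & all $1$\\
\hline
$\so(l,l)$, $l\geq3$ & $D_l$ & all $1$\\
$\so(l,l+b)$, $l\geq3$, $b\geq1$ & $B_l$ & long $1$; short $b$\\
\hline
$\mf_{4(4)}$, $\me_{6(2)}$, $\me_{7(-5)}$, $\me_{8(-24)}$ & $F_4$ & long $1$; short $1,2,4,8$\\
\hline
$\mg_{2(2)}$ & $G_2$ & all $1$\\
\hline
\end{tabular}
\caption{Simple algebras that are neither complex nor of Hermitian type}
\label{table}
\end{table}

\section{Flags of complex algebras and of algebras of Hermitian type}\label{sec.herm}

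\begin{proposition}\label{prop.ab}
Every flag $\F_\Theta$ of kind (a) or (b) has a Wang subgroup $L_\Theta$ for which $\mz_\Theta=\ml_\Theta\cap\mk_\Theta^\perp$ is the space of all $M$-fixed vectors in $\mk_\Theta^\perp$. The dimension of $\mz_\Theta$ is $0$ in case (a) and $k$ in case (b). In particular these flags are admissible.
\end{proposition}

\begin{proof}
If $\mg$ is complex, then $\mk$ is a compact real form, and $K_\Theta$ is the centralizer of $iH\in\mk$ for some $H\in\ma$. We take $L_\Theta=K_\Theta$. All multiplicities are $2$, so $M$ fixes no non-zero vector of $\mk_\Theta^\perp$.

Let $\mg$ be of Hermitian type and $\Theta=\Theta_k$. The number $\la\beta,(2\lambda_i)^\vee\ra$ is the coefficient of $\lambda_i$ in $\beta$. Also $\la2\lambda_i,\alpha^\vee\ra$ is even for every root $\alpha$. Hence
\begin{equation}\label{eq.zero}
\mbox{the roots congruent to $0$ are }\pm2\lambda_1,\ldots,\pm2\lambda_l .
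\end{equation}
The set $\la\Theta_k\ra$ consists of the roots that involve none of $\lambda_1,\ldots,\lambda_k$. So the $M$-fixed part of $\mk_\Theta^\perp$ is
\[
\mz_\Theta=\R Z_{2\lambda_1}\oplus\cdots\oplus\R Z_{2\lambda_k}.
\]
The roots $2\lambda_1,\ldots,2\lambda_k$ are strongly orthogonal to each other and to $\la\Theta_k\ra$. Therefore $\mz_\Theta$ is abelian and is fixed by $K_\Theta=M(K_\Theta)_0$. Let $L_\Theta$ be the centralizer of the torus generated by $\mz_\Theta$. Then $K_\Theta\subset L_\Theta$ and $\mk_\Theta\oplus\mz_\Theta\subset\ml_\Theta$.

This torus contains $\gamma_{2\lambda_1},\ldots,\gamma_{2\lambda_k}$. Their common fixed space in $\mk$ is the sum of $\mm$ and of the $\mk_\beta$ such that $\lambda_1,\ldots,\lambda_k$ have even coefficients in $\beta$. This sum is $\mk_\Theta\oplus\mz_\Theta$. Thus $\ml_\Theta=\mk_\Theta\oplus\mz_\Theta$, and $[\ml_\Theta,\ml_\Theta]\subset\mk_\Theta$ because $\mz_\Theta$ is central. Admissibility follows from Lemma \ref{lem.wang}.
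\end{proof}

\begin{proposition}\label{prop.herm}
The only admissible flags of an algebra of Hermitian type are the $\F_{\Theta_k}$.
\end{proposition}

\begin{proof}
Let $k$ be the largest index with $\alpha_k\notin\Theta$. If $\Theta\neq\Theta_k$, then $\Theta$ contains $\alpha=\lambda_i-\lambda_{i+1}$ for some $i<k$. The root $\beta=2\lambda_i$ involves $\alpha_k$, so it lies in $\Pi_\Theta$. We have $m_\beta=1$, $\la\beta,\alpha^\vee\ra=2$ and $s_\alpha\beta=2\lambda_{i+1}$. By \eqref{eq.zero}, the roots congruent to $\beta$ other than $\pm\beta$ and $\pm s_\alpha\beta$ are the $\pm2\lambda_j$ with $j\neq i,i+1$. They are strongly orthogonal to $\alpha$, so Lemma \ref{lem.refl} applies.
\end{proof}

\section{$K$-invariant almost complex structures on maximal flags}\label{sec.max}

We turn to the algebras of Table \ref{table}. With one exception, the obstruction found on the maximal flag works for all the flags of the same algebra.

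\begin{proposition}\label{prop.max}
Let $\mg$ be an algebra of Table \ref{table}. Its maximal flag is admissible if and only if $\mg$ is $\so(l,l)$ or $\so(l,l+2)$ with $l\geq3$, $\mg_{2(2)}$ or $\me_{6(2)}$. If $\mg$ is none of these and is not $\so(3,4)$, then no flag of $\mg$ is admissible.
\end{proposition}

\begin{proof}
Call a positive root $\beta$ \emph{isolated} if it involves every simple root, $\mg_\beta$ is non-trivial and of real type, and no other positive root is $M$-equivalent to $\beta$. Such a root lies in $\Pi_\Theta$ for every $\Theta\neq\Sigma$, so it excludes all flags by Proposition \ref{prop.parity}.

For a positive root $\beta\neq\mu$ we have $\la\beta,\mu^\vee\ra\in\{0,1\}$. Hence such a root can be congruent to $\mu$ only if it is orthogonal to $\mu$. We go through the blocks of the table.

\begin{itemize}
\item Case $m_\mu\geq3$. By Lemma \ref{lem.root}, $\mg_\mu$ is of real type and $\mm\cap[\mg_\mu,\mg_{-\mu}]$ acts non-trivially on it. If $\beta$ is a root orthogonal to $\mu$, then $\beta\pm\mu$ are longer than $\mu$ and are not roots. So $[\mg_\mu,\mg_{-\mu}]$ annihilates $\mg_\beta$, and $\beta$ is not $M$-equivalent to $\mu$. Thus $\mu$ is isolated.

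\item Case of the split algebras $A_l$ ($l\neq1,3$), $E_6$, $E_7$, $E_8$. In an irreducible simply laced system of rank at least two, for each root $\beta$ there is a root $\delta$ with $\la\beta,\delta^\vee\ra=1$. In particular $\mu\not\equiv0$. The roots orthogonal to $\mu$ form a system of type $A_{l-2}$, $A_5$, $D_6$, $E_7$, respectively, which is empty or irreducible of rank at least two. So for each root $\beta\perp\mu$ we can take $\delta\perp\mu$, and then $\beta\not\equiv\mu$. Thus $\mu$ is isolated.

\item Case $\so(l,l+b)$, $l\geq3$, $b\geq0$. Take the $\lambda_i$ orthonormal. The coroot lattice is generated by the $\lambda_i\pm\lambda_j$, so
\begin{equation}\label{eq.cong}
\beta\equiv\beta'\iff
\begin{array}{l}\mbox{the coordinates of $\beta-\beta'$ are}\\ \mbox{integers of the same parity.}\end{array}
\end{equation}
No root is congruent to $0$. If $l\neq4$, the long positive roots fall into the classes $\{\lambda_i\pm\lambda_j\}$. If $l=4$, they fall into the three classes
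\begin{equation}\label{eq.four}
\begin{gathered}
\{\lambda_1\pm\lambda_2,\lambda_3\pm\lambda_4\},\qquad
\{\lambda_1\pm\lambda_3,\lambda_2\pm\lambda_4\},\\
\{\lambda_1\pm\lambda_4,\lambda_2\pm\lambda_3\}.
\end{gathered}
\end{equation}
For $b=0$ and $b=2$ only the long root spaces are of real type, so the maximal flag is admissible.

Let $b\neq0,2$. The root $\lambda_1$ involves all simple roots and its root space is of real type. If $l\geq4$, no other positive root is congruent to it. If $l=3$, the only ones are $\lambda_2\pm\lambda_3$, of multiplicity one. So $\lambda_1$ is isolated unless $\mg=\so(3,4)$. For $\so(3,4)$ the $M$-equivalence classes in $\Pi^+$ are
\begin{equation}\label{eq.three}
\{\lambda_1,\lambda_2\pm\lambda_3\},\quad\{\lambda_2,\lambda_1\pm\lambda_3\},\quad\{\lambda_3,\lambda_1\pm\lambda_2\},
\end{equation}
and the maximal flag is not admissible.

\item Case $F_4$. The roots are those of $B_4$ together with the short roots $\frac12(\pm\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4)$. The coroot lattice is again generated by the $\lambda_i\pm\lambda_j$, so \eqref{eq.cong} holds. No root is congruent to $0$, the classes of long positive roots are those in \eqref{eq.four}, and the highest short root $\lambda_1$ is congruent only to $\pm\lambda_1$. If the short roots have multiplicity $1$, $4$ or $8$, then $\lambda_1$ is isolated. For $\me_{6(2)}$ they have multiplicity $2$, and the maximal flag is admissible.

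\item Case $G_2$. With $\alpha_1$ short, the classes of positive roots are
\[
\{\alpha_1,3\alpha_1+2\alpha_2\},\quad\{\alpha_2,2\alpha_1+\alpha_2\},\quad\{\alpha_1+\alpha_2,3\alpha_1+\alpha_2\}.
\]
No root is congruent to $0$, and the maximal flag is admissible.\qedhere
\end{itemize}
\end{proof}

\section{$K$-invariant almost complex structures on intermediate flags}\label{sec.inter}

By Proposition \ref{prop.max}, it remains to examine $\so(l,l)$ and $\so(l,l+2)$ for $l\geq3$, and $\so(3,4)$, $\mg_{2(2)}$ and $\me_{6(2)}$. We have seen that for all of them
\begin{equation}\label{eq.nozero}
m_\mu=1\quad\mbox{and no root is congruent to }0 .
\end{equation}
So for an admissible flag, every congruence class has an even number of roots of multiplicity one in $\Pi_\Theta$. We call this the \emph{parity condition}. Throughout this section $\Theta\neq\emptyset$.

\subsection{Flags of $\mg_{2(2)}$ and $\me_{6(2)}$}

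\begin{proposition}\label{prop.exc}
No intermediate flag of $\mg_{2(2)}$ or $\me_{6(2)}$ is admissible.
\end{proposition}

\begin{proof}
For $\mg_{2(2)}$ the set $\Pi_\Theta$ has five elements, so the parity condition fails.

Let $\mg=\me_{6(2)}$. If $\Theta$ has only long roots, then $\la\Theta\ra$ is of type $A_1$ or $A_2$. So $\Pi_\Theta$ has $11$ or $9$ long roots, and the parity condition fails again.

Suppose that $\Theta$ contains a short root $\alpha$. Consider first the short root $\lambda_4$. The long roots not orthogonal to it are the $\beta=\pm\lambda_i\pm\lambda_4$, $i\leq3$. They span $\ma^*$ and satisfy $\la\beta,\lambda_4^\vee\ra=\pm2$. By \eqref{eq.cong}, the roots congruent to such a $\beta$ are $\pm\beta$, $\pm s_{\lambda_4}\beta$ and $\pm\lambda_r\pm\lambda_s$, where $\{i,r,s\}=\{1,2,3\}$. The last four are strongly orthogonal to $\lambda_4$. The Weyl group preserves congruence and is transitive on short roots, so the same statements hold for $\alpha$ in place of $\lambda_4$. Since $\Theta$ does not span $\ma^*$, some long root $\beta$ not orthogonal to $\alpha$ lies in $\Pi_\Theta$. Now Lemma \ref{lem.refl} applies.
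\end{proof}

\subsection{Flags of $\so(l,l+b)$}

We identify $\mg$ with $\Lambda^2\R^{l,l+b}$. Let $e_1,\ldots,e_l$ and $f_1,\ldots,f_{l+b}$ be orthonormal bases of a positive subspace of $\R^{l,l+b}$ and of its orthogonal complement. The group $K$ is the image of $\mathrm{SO}(l)\times\mathrm{SO}(l+b)$. We choose $\ma$ so that $e_i\pm f_i$ has weight $\pm\lambda_i$ and $f_j$ has weight $0$ for $j>l$.

The sets $\Theta$ for which we need this model are all defined by elements $H\in\ma$ with $\lambda_1(H)\geq\cdots\geq\lambda_k(H)>0$ and $\lambda_j(H)=0$ for $j>k$. Let $V$ be spanned by the $v_i=e_i+f_i$, $i\leq k$, and let $V=V_1\oplus\cdots\oplus V_s$ be its decomposition into eigenspaces of $H$. Let $W_+$ and $W_-$ be spanned by the $e_j$ and by the $f_j$ with $j>k$, respectively. Then $K_\Theta$ is the image of the group of triples
\begin{equation}\label{eq.group}
(g,x,y)\in\Big(\prod_i\mathrm O(V_i)\Big)\times\mathrm O(W_+)\times\mathrm O(W_-),\qquad\det g=\det x=\det y,
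\end{equation}
where the determinant on the zero space is $1$. The module $\mn_\Theta$ is the sum of the positive eigenspaces of $H$ in $\Lambda^2(V\oplus V^*\oplus W_+\oplus W_-)$, so
\begin{equation}\label{eq.module}
\mn_\Theta\simeq\bigoplus_{i<j}(V_i\otimes V_j)^{\oplus2}\ \oplus\ \bigoplus_i\Lambda^2V_i\ \oplus\ (V\otimes W_+)\oplus(V\otimes W_-).
\end{equation}

\begin{proposition}\label{prop.34}
The only admissible flag of $\so(3,4)$ is given by $\Theta=\{\alpha_1,\alpha_2\}$.
\end{proposition}

\begin{proof}
By the parity condition, $\la\Theta\ra^+$ meets each class in \eqref{eq.three} in an odd number of roots. So its cardinality is odd and at least $3$, and the only such $\Theta\neq\Sigma$ is $\{\alpha_1,\alpha_2\}$. In this case $V=V_1$ has dimension $3$, the group \eqref{eq.group} is $\mathrm{SO}(3)$, and $\mn_\Theta\simeq\Lambda^2V\oplus V\simeq V\oplus V$ is admissible.
\end{proof}

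\begin{proposition}\label{prop.so}
Let $\mg=\so(l,l+b)$ with $l\geq3$ and $b\in\{0,2\}$. An intermediate flag of $\mg$ is admissible if and only if $l=4$ and either $\Theta=\{\alpha_1,\alpha_3\}$, or $b=0$ and $\Theta$ is $\{\alpha_1,\alpha_4\}$ or $\{\alpha_3,\alpha_4\}$.
\end{proposition}

\begin{proof}
Suppose first that $b=2$ and $\lambda_l\in\Theta$. The root $\beta=\lambda_1+\lambda_l$ involves all simple roots, so it lies in $\Pi_\Theta$. The roots of multiplicity one congruent to it are $\pm\lambda_1\pm\lambda_l$ and, if $l=4$, also $\pm\lambda_2\pm\lambda_3$. Lemma \ref{lem.refl} with $\alpha=\lambda_l$ shows that the flag is not admissible. So for $b=2$ we may assume $\alpha_l\notin\Theta$, and then $\la\Theta\ra$ contains no root $\lambda_i+\lambda_j$.

\smallskip
\emph{Case $l\neq4$.} The parity condition says that $\lambda_i-\lambda_j\in\la\Theta\ra$ if and only if $\lambda_i+\lambda_j\in\la\Theta\ra$. For $b=2$ this is impossible, as $\Theta\neq\emptyset$. For $b=0$ let $d$ be the least index with $\alpha_d\in\Theta$. The condition gives $d\leq l-1$ and $\lambda_d\pm\lambda_{d+1}\in\la\Theta\ra$. Hence $\Theta=\{\alpha_d,\ldots,\alpha_l\}$ and $d\geq2$. In the model above $k=d-1$ and $\dim W_+\geq2$.

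Suppose that $J$ is a $K_\Theta$-invariant complex structure on the complement of the fixed vectors in $\mn_\Theta$. The plane $\mg_{\lambda_1-\lambda_l}\oplus\mg_{\lambda_1+\lambda_l}$ is a non-trivial $M$-isotypic component, so $J$ preserves it. It is spanned by $v_1\wedge e_l$ and $v_1\wedge f_l$. The vectors in it that are fixed by $\mathrm{SO}(W_+)$ form the line $\R\,v_1\wedge f_l$. Then $J$ preserves this line, which is absurd.

\smallskip
\emph{Case $l=4$.} The first class in \eqref{eq.four} is $\{\mu,\alpha_1,\alpha_3,\lambda_3+\lambda_4\}$, and $\mu\notin\la\Theta\ra$. The root $\lambda_3+\lambda_4$ equals $\alpha_4$ if $b=0$ and lies outside $\la\Theta\ra$ if $b=2$. By the parity condition, $\Theta\setminus\{\alpha_2\}$ is empty or has two elements. The same condition excludes $\Theta=\{\alpha_2\}$. The diagram automorphisms of $\so(4,4)$ can be chosen to commute with $\theta$, and they realize all permutations of $\alpha_1,\alpha_3,\alpha_4$. So for both values of $b$ it is enough to examine $\{\alpha_1,\alpha_3\}$ and $\{\alpha_1,\alpha_2,\alpha_3\}$.

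For these sets $k=4$ and $W_+=0$. Hence $\det g=1$ and $y\in\mathrm{SO}(W_-)$ in \eqref{eq.group}. Since $\dim W_-=b$, the summand $V\otimes W_-$ is zero or has an invariant complex structure, given by the rotation of $W_-$ through a right angle. The doubled summands in \eqref{eq.module} have one as well. By Lemma \ref{lem.adm}, the flag is admissible if and only if $\bigoplus_i\Lambda^2V_i$ is.

For $\Theta=\{\alpha_1,\alpha_3\}$ there are two planes $V_1$ and $V_2$. The characters $\Lambda^2V_1$ and $\Lambda^2V_2$ coincide because $\det g=1$, so the flag is admissible. For $\Theta=\{\alpha_1,\alpha_2,\alpha_3\}$ we get the $\mathrm{SO}(4)$-module $\Lambda^2\R^4$. It is the sum of two inequivalent irreducible modules of dimension $3$, so the flag is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
The propositions of Sections \ref{sec.herm}, \ref{sec.max} and \ref{sec.inter} show that the admissible flags of simple algebras are those in (a)--(d). The theorem follows from items 2 and 4 of Lemma \ref{lem.adm}.
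\end{proof}

The flags in (c) have dimensions $l(l-1)$, $l(l+1)$, $6$ and $36$, and those in (d) have dimensions $6$, $10$ and $18$. Together with Lemma \ref{lem.wang} and Proposition \ref{prop.ab}, this shows that the dimension of an admissible flag has the parity of $n$.

\section{$K$-invariant complex structures}\label{sec.int}

Now $\mg$ is semisimple again. A bar denotes the conjugation of $\mk_\CC$ with respect to $\mk$. The $K$-invariant complex structures on $\F_\Theta$ correspond bijectively to the $K_\Theta$-invariant complex subalgebras $\mq\subset\mk_\CC$ with
\begin{equation}\label{eq.q}
\mq+\bar\mq=\mk_\CC,\qquad\mq\cap\bar\mq=(\mk_\Theta)_\CC .
\end{equation}
Here $\mq$ is the preimage of the space of $(0,1)$-vectors at the origin; see \cite[Chapter X, \S6]{KN}.

The next two lemmas are a form of the results of Wang \cite{Wa} and Tits \cite{Ti}. We include the proofs, which use the normalizer argument of \cite{Ti,BR}, because for us $K$ may have a centre and the components of $K_\Theta$ matter.

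\begin{lemma}\label{lem.tits}
Let $\mq$ be a $K_\Theta$-invariant complex subalgebra with $\mq+\bar\mq=\mk_\CC$. Then there are a centralizer $L\supset K_\Theta$ of a torus of $K$ and a parabolic subalgebra $\ml_\CC\oplus\mmu$ of $\mk_\CC$, with unipotent radical $\mmu$, such that
\[
[\ml,\ml]_\CC\oplus\mmu\subset\mq\subset\ml_\CC\oplus\mmu .
\]
\end{lemma}

\begin{proof}
Since $X+\bar X\in\mk$ for all $X$, we have $\mk_\CC=\mk+\mq$. Let $R$ be the normalizer of $\mq$ in the complexification $K_\CC$ of $K$. It is an algebraic subgroup whose Lie algebra $\mr$ contains $\mq$. The $K$-orbit of the origin in the connected variety $K_\CC/R$ is thus open and compact. So $K_\CC/R$ is compact and $R$ is parabolic. Consequently $L=K\cap R$ is the centralizer of a torus, and $\mr=\ml_\CC\oplus\mmu$. Clearly $K_\Theta\subset L$.

From $\mk_\CC=\mk+\mq$ we get $\mr=\ml+\mq$. So the complex Lie algebra $\mr/\mq$ is a quotient of the compact Lie algebra $\ml$. For each $X\in\mr/\mq$, both $\ad X$ and $i\ad X$ are then semisimple with imaginary eigenvalues, which forces $\ad X=0$. Hence $\mq$ contains $[\mr,\mr]=[\ml,\ml]_\CC\oplus\mmu$.
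\end{proof}

\begin{lemma}\label{lem.all}
The $K$-invariant complex structures on $\F_\Theta$ are exactly those given by
\begin{equation}\label{eq.qform}
\mq=(\mk_\Theta)_\CC\oplus\mw\oplus\mmu ,
\end{equation}
where $L$ is a Wang subgroup, $\mmu$ is the unipotent radical of a parabolic subalgebra $\ml_\CC\oplus\mmu$, and $\mw$ is the $(0,1)$-space of a linear complex structure on $\mz=\ml\cap\mk_\Theta^\perp$. In particular, they exist if and only if $\F_\Theta$ has a Wang subgroup and is even dimensional.
\end{lemma}

\begin{proof}
Let $\mq$ define an invariant complex structure, and take $L$ and $\mmu$ from Lemma \ref{lem.tits}. Then $[\ml,\ml]\subset\mq\cap\mk=\mk_\Theta$, so $L$ is a Wang subgroup. Moreover \eqref{eq.qform} holds with $\mw=\mq\cap\mz_\CC$. Since $\mk_\CC=\bar\mmu\oplus\ml_\CC\oplus\mmu$, a space of the form \eqref{eq.qform} satisfies \eqref{eq.q} if and only if $\mz_\CC=\mw\oplus\bar\mw$.

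Conversely, a space \eqref{eq.qform} lies between $\mr=\ml_\CC\oplus\mmu$ and $[\mr,\mr]$, so it is an ideal of $\mr$. It is therefore a subalgebra invariant under the connected group $L\supset K_\Theta$. The last assertion follows from Lemma \ref{lem.wang}.
\end{proof}

\begin{proposition}\label{prop.wang}
A flag manifold $\F_\Theta$ has a Wang subgroup if and only if all its factors are of kind (a) or (b). The Wang subgroup is then unique.
\end{proposition}

\begin{proof}
Let $L$ be a Wang subgroup, $\mt$ the centre of $\ml$, and $\mz=\ml\cap\mk_\Theta^\perp\subset\mt$. Since $M\subset L$, the group $M$ fixes $\mt$ pointwise. By Lemma \ref{lem.wang} the flag is admissible, so its factors are among (a)--(d).

Suppose that a simple ideal $\mg'$ gives a factor of kind (c) or (d), and let $\mu$ be its highest root. By \eqref{eq.nozero}, the $M$-fixed vectors of $\mk\cap\mg'$ lie in $\mm$. So the projection of $\mt$ to $\mg'$ lies in $\mm$, and it annihilates the line $\mk_\mu$. The other ideals also commute with $\mk_\mu$. Hence $[\mt,\mk_\mu]=0$, that is, $\mk_\mu\subset\ml$. But $\mu\in\Pi_\Theta$, so $\mk_\mu\subset\mz$ is fixed by $M$. This contradicts $\mu\not\equiv0$.

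Now suppose that all factors are of kind (a) or (b). The product $L_\Theta$ of the subgroups given by Proposition \ref{prop.ab} is a Wang subgroup, and $\mz_\Theta=\ml_\Theta\cap\mk_\Theta^\perp$ is the whole $M$-fixed part of $\mk_\Theta^\perp$. For any Wang subgroup $L$ we get $\mz\subset\mz_\Theta$, so $\ml\subset\ml_\Theta$. As $\mz_\Theta$ is central in $\ml_\Theta$, it commutes with $\mt$, and so it lies in $\ml$. Thus $\ml=\ml_\Theta$ and $L=L_\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
The existence statement follows from Lemma \ref{lem.all} and Proposition \ref{prop.wang}, because $\dim\mz_\Theta=n$. The group $K_\Theta$ contains the commutator subgroup of $L_\Theta$. So $L_\Theta/K_\Theta$ is an $n$-dimensional torus, and $\F_\Theta\to K/L_\Theta$ is a principal bundle with this group.

By uniqueness, $L=L_\Theta$ in \eqref{eq.qform}. The subalgebra $\mq$ determines both $\mw=\mq\cap(\mz_\Theta)_\CC$ and $\mmu=\mq\cap(\ml_\Theta^\perp)_\CC$. The choices of $\mw$ are the linear complex structures on $\mz_\Theta\simeq\R^n$. The choices of $\mmu$ are the finitely many parabolic subalgebras with Levi factor $(\ml_\Theta)_\CC$, that is, the invariant complex structures on $K/L_\Theta$.
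\end{proof}

\begin{example}
For $\mg=\msp(l,\R)$ we have
\[
\F_{\Theta_k}=\mathrm U(l)/(\mathrm O(1)^k\times\mathrm U(l-k)),\qquad
K/L_{\Theta_k}=\mathrm U(l)/(\mathrm U(1)^k\times\mathrm U(l-k)).
\]
The choices of $\mmu$ are the orderings of the diagonal blocks. So for $k$ even the invariant complex structures form $(k+1)!$ copies of $\mathrm{GL}(k,\R)/\mathrm{GL}(k/2,\CC)$ if $k<l$, and $l!$ copies if $k=l$. For $l=3$ and $k=2$ we recover the six families listed in \cite{FBS}.
\end{example}

\begin{example}
For $\su(p,q)$ the flags with invariant complex structures are the manifolds of chains $E_1\subset\cdots\subset E_k$ of isotropic subspaces of $\CC^{p,q}$, with $\dim E_i=i$ and $k$ even. The exceptional real forms give exactly two such flags: the maximal flag of $\me_{6(-14)}$, of dimension $30$, and the flag $\F_{\Theta_2}$ of $\me_{7(-25)}$, of dimension $50$. For $\su(1,p)\oplus\su(1,q)$ with $p,q\geq2$ we get the Calabi--Eckmann manifolds $S^{2p-1}\times S^{2q-1}$.
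\end{example}

\begin{remark}\label{correction}
The maximal flag of $\msp(2,\R)\simeq\so(2,3)$ is $\mathrm U(2)/\mathrm O(1)^2$. The subalgebra
\[
\mq=\CC\diag(1,i)\oplus\CC E_{12}\subset\mathfrak{gl}(2,\CC)
\]
is normalized by all diagonal matrices and is complementary to $\bar\mq=\CC\diag(1,-i)\oplus\CC E_{21}$. So it defines an invariant complex structure. In the same way, for every even $l$, Samelson's structures \cite{Sa} on $\mathrm U(l)$ descend to the maximal flag $\mathrm U(l)/\mathrm O(1)^l$ of $\msp(l,\R)$.

This contradicts the non-integrability asserted for types $B_2$ and $C_l$ in \cite[Proposition 3.1]{FBS}, and the corresponding assertion in \cite{VV}. In the proof of that proposition the Nijenhuis tensor is evaluated with the bracket of the nilpotent algebra $\mn^-=\sum_{\alpha<0}\mg_\alpha$, whereas $K$-invariant structures require the bracket of $\mk$. The identification of $\mn^-$ with $\mk$ is $M$-equivariant but does not preserve brackets. In all other split cases Theorem \ref{teo2} confirms the answer of \cite{FBS}.
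\end{remark}

\section{$K$-invariant generalized complex structures}\label{sec.gen}

A generalized almost complex structure on a manifold with tangent bundle $T$ is a complex structure $\mathcal J$ on $T\oplus T^*$ that is orthogonal for the natural pairing. We use the following facts from \cite{Gu} about structures of constant type, a condition that invariant structures satisfy. The $i$-eigenbundle of $\mathcal J$ has the form
\[
\{X+\xi: X\in E,\ \xi|_E=\iota_X\varepsilon\},
\]
where $E\subset T_\CC$ is a subbundle with $E+\bar E=T_\CC$, and $\varepsilon$ is a $2$-form on $E$ whose imaginary part is non-degenerate on the real distribution $\Delta=E\cap T$. The structure is integrable for the Courant bracket twisted by a real closed $3$-form $\eta$ if and only if $E$ is involutive and $d_E\varepsilon=\eta|_E$, up to a sign convention for $\eta$. The translation of these data into a subalgebra and a $2$-form on it, used below, appears in \cite{Mi,AD}.

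\begin{proposition}\label{prop.gen}
If $\F_\Theta$ has a $K$-invariant generalized complex structure, twisted or not, then it has a Wang subgroup.
\end{proposition}

\begin{proof}
Since $\eta$ is real, the imaginary part of $\varepsilon|_\Delta$ is closed along the leaves of $\Delta$. Pull the data back to $K$, where they become invariant under left translations by $K$ and right translations by $K_\Theta$. From $E$ we get a $K_\Theta$-invariant subalgebra $\mq$ with $\mq+\bar\mq=\mk_\CC$. From $\operatorname{Im}\varepsilon$ we get a $K_\Theta$-invariant real $2$-cocycle $\omega$ on $\md=\mq\cap\mk$ whose kernel is $\mk_\Theta$.

Let $L\supset K_\Theta$ be given by Lemma \ref{lem.tits}, and put $\ml'=[\ml,\ml]$. Then $\ml'\subset\md\subset\ml$, so $\md=\ml'\oplus\mt$ with $\mt$ central in $\ml$. The cocycle identity and $\ml'=[\ml',\ml']$ give $\omega(\ml',\mt)=0$. By Whitehead's lemma there is a unique $Z\in\ml'$ with
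\[
\omega(X,Y)=\la Z,[X,Y]\ra=\la[Z,X],Y\ra\qquad\mbox{for }X,Y\in\ml' .
\]
By uniqueness, $K_\Theta$ fixes $Z$. Let $\widetilde L$ be the centralizer of the torus generated by $Z$ and the centre of $\ml$. Then $K_\Theta\subset\widetilde L\subset L$. An element of $\ml'$ that commutes with $Z$ lies in the kernel of $\omega$. Therefore
\begin{equation}\label{eq.tilde}
[\tilde\ml,\tilde\ml]\subset\tilde\ml\cap\ml'\subset\mk_\Theta ,
\end{equation}
and $\widetilde L$ is a Wang subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
An invariant almost complex structure $J$ gives the invariant generalized structure $(-J)\oplus J^*$, which is integrable, with $\eta=0$, when $J$ is.

For the converse we use an equivariant form of an argument in \cite{Gu}. Let $\mathcal J$ be an invariant generalized almost complex structure and let $T_o$ be the tangent space at the origin. Then $K_\Theta$ and $\mathcal J$ generate a compact group of isometries of the natural pairing on $T_o\oplus T_o^*$. Such a group preserves a maximal positive definite subspace. This subspace meets the isotropic space $T_o^*$ trivially, so it projects isomorphically and $K_\Theta$-equivariantly onto $T_o$. The projection carries $\mathcal J$ to an invariant complex structure on $T_o$.

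In particular $\dim\F_\Theta$ is even. If $\mathcal J$ is integrable for some $\eta$, then Proposition \ref{prop.gen} and Lemma \ref{lem.all} give an invariant complex structure.
\end{proof}

For symplectic forms the hypothesis of invariance can be dropped. The general structure of compact homogeneous symplectic manifolds is described in \cite{ZB}; for flag manifolds we obtain the following.

\begin{corollary}
A flag manifold $\F_\Theta$ has a symplectic form, not necessarily invariant, if and only if its factors are flags of complex algebras and an even number of circles, the flags of $\msl(2,\R)$.
\end{corollary}

\begin{proof}
Such a product is K\"ahler. Conversely, the average of a symplectic form over the connected group $K$ is an invariant closed form in the same cohomology class. Its top power is invariant and has non-zero integral, so the average is symplectic. Apply the proof of Proposition \ref{prop.gen} with $\mq=\mk_\CC$ and $L=K$. By Proposition \ref{prop.wang}, all factors are of kind (a) or (b), and $\widetilde L=L_\Theta$.

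The algebra $\ml_\Theta$ is the orthogonal sum of the centre of $\mk$ and $\ml_\Theta\cap[\mk,\mk]$. By \eqref{eq.tilde} the second summand lies in $\mk_\Theta$, so $\mz_\Theta$ is central in $\mk$. In a factor of kind (b), the element $\gamma_{2\lambda_1}$ then acts trivially on $\mk$, so $\lambda_1$ has an even coefficient in every root. The only roots of that factor are therefore $\pm2\lambda_1$, and its algebra is $\msl(2,\R)$. The number of such factors is even because $\dim\F_\Theta$ is.
\end{proof}

\begin{remark}
Invariance cannot be dropped in Theorems \ref{teo1} and \ref{teo2}. The sphere $S^6$ is a flag of $\so(1,7)$ and is almost complex. If $\mg$ is split and $\dim K$ is even, then $M$ is finite and a right-invariant complex structure on $K$ \cite{Sa} descends to the maximal flag $K/M$. We do not address the classification of non-invariant almost complex or complex structures.
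\end{remark}

\end{document}
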